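\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Knotted nodal sets of first eigenfunctions]{Knotted nodal sets of first
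eigenfunctions:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Enciso, Hartley and Peralta-Salas: a knot
in a closed $3$-manifold is a structurally stable nodal component of a
complex-valued first eigenfunction, for some metric whose first nontrivial
eigenvalue is double. The phase of the eigenfunction is chosen first and the
metric is built around it, so no singular limit and no perturbation theory are
needed. The construction also works in higher dimensions.
\end{abstract}
\maketitle

\section{Introduction}
\label{S.intro}

Let $M$ be a closed connected $3$-manifold. For a smooth metric $g$ on $M$, write
\[
0=\la_0<\la_1\leq\la_2\leq\cdots
\]
for the eigenvalues of $-\De_g$, repeated according to multiplicity. If
$\la_1=\la_2$, two independent real eigenfunctions $u_1,u_2$ combine into a complex
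eigenfunction $u=u_1+iu_2$. One expects its {\em nodal set}\/ $u^{-1}(0)$ to consist
of curves, which suggests the following

\begin{question}
Which knots in $M$ occur, for a suitable metric, as components of the nodal set of
such a first eigenfunction?
\end{question}

For real eigenfunctions and separating hypersurfaces, the corresponding problem was
solved by Enciso and Peralta-Salas~\cite{EP}; see also~\cite{EPS}. The complex case
has an additional difficulty, since multiple eigenvalues disappear under a generic
change of the metric~\cite{Uh}. Special geometries give some examples, such as the
Brieskorn spheres recently studied in~\cite{CV}. The general answer is the theorem
below, due to Enciso, Hartley and Peralta-Salas~\cite[Theorem 1.1]{EHP}. Our purpose
is to give a simpler proof of it.

By a knot we mean a smoothly embedded circle with trivial normal bundle. The last
condition is automatic when $M$ is orientable. It is also used in~\cite{EHP}, and the
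conclusion of the theorem forces it (Remark~\ref{R.normal}). A component $\ga$ of
$u^{-1}(0)$ is {\em structurally stable}\/ if, for each $k\geq1$, every smooth function
close enough to $u$ in $C^k$ has a nodal component $\Phi(\ga)$, where $\Phi$ is a
diffeomorphism of $M$ as close to the identity in $C^k$ as we wish.

\begin{theorem}\label{T.main}
For every knot $\ga\subset M$ there is a smooth metric $g$ on $M$ with
$\la_1=\la_2<\la_3$, and a basis $u_1,u_2$ of its first nontrivial eigenspace, such that
$\ga$ is a structurally stable connected component of the nodal set of $u=u_1+iu_2$.
\end{theorem}

The proof in~\cite{EHP} follows a method of Colin de Verdi\`ere~\cite{CdV}. The metric
is shrunk outside a solid torus around $\ga$, and the spectrum is shown to converge to
the Neumann spectrum of the torus. This yields only an approximately double eigenvalue
and an approximate nodal curve. The first is corrected by an implicit function argument
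for the eigenvalues, which is delicate near a crossing, and the second by Thom's isotopy
theorem.

We make no approximation, so these three steps disappear. We take a complex function
that vanishes on $\ga$ and is harmonic outside a toroidal shell around $\ga$. After
division by a positive function, it equals $e^{i\al}$ on the shell, with $\al$ an angular
coordinate. Changing the operator on the shell makes it an exact solution on all
of~$M$. We then add a large multiple of an explicit operator on the shell that also
annihilates $e^{i\al}$. This keeps the solution, and by a Poincar\'e inequality it leaves
at most three nonpositive eigenvalues. Finally, a conformal change turns the operator
into $-\De_g-1$. The analytic tools are the Dirichlet problem, Fourier series on a flat
torus, and the method of sub- and supersolutions.

Several ingredients have precedents. The flat solid torus with a short core is taken
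from~\cite{EHP}. Fitting a metric to a given solution is an idea that goes back at
least to Calabi~\cite{Ca}, and it was used for real eigenfunctions on surfaces
in~\cite{Li,Kr}. Corrections of a metric through a divergence equation appear
in~\cite{ADLT}, for simple eigenvalues. The equation behind our conformal change is
solved as in the negative case of the Yamabe problem~\cite{KW}. Daud\'e, Kamran and
Nicoleau~\cite{DKN} used equations of this type to trade a potential for a conformal
factor in inverse problems. The invariance of the index and of the nodal sets under such
changes is familiar from the conformal Laplacian~\cite{CGJP}.

Section~\ref{S.main} contains the proof of Theorem~\ref{T.main}, except for two short
propositions that are proved in Sections~\ref{S.gap} and~\ref{S.metric}. In
Section~\ref{S.higher}, which is not needed for Theorem~\ref{T.main}, we extend the
construction to higher dimensions.

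\section{Proof of the main theorem}
\label{S.main}

It is convenient to work with quadratic forms rather than metrics. A quadratic form on
the real smooth functions on $M$ will be called {\em elliptic}\/ if
\[
Q(\vp)=\int_M\big(\sigma(d\vp,d\vp)+q\,\vp^2\big)\,dV\,,
\]
where $\sigma$ is a smooth positive definite symmetric tensor, $q$ is a smooth real
function and $dV$ is a smooth positive measure. We denote by $Q(\cdot,\cdot)$ the
associated symmetric form, extended bilinearly to complex functions.

In Step~1 we choose a function $v$ that vanishes on $\ga$. In Step~2 we find a family of
forms with $v$ in their kernel, and in Step~3 we select one that is positive on a subspace
of codimension at most~$3$. In Step~4 we pass from this form to a metric.

\subsubsection*{Step 1: A function that is harmonic outside a shell}

Parametrize a closed tubular neighborhood of $\ga$ by $s\in\RR/\pi\ZZ$ and
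$z=re^{i\te}\in\CC$, $r\leq2$, so that $\ga=\{z=0\}$. Take a metric $g_0$ on $M$ that
equals $ds^2+|dz|^2$ there. Let $w_0$ be the $g_0$-harmonic function on
$M\setminus\{r<1\}$ with boundary values $e^{i\te}$. It is smooth up to the boundary, and
we extend it smoothly to $M$ in any way.

For $0<\de\leq\frac12$, consider the shells
\[
S:=\{|r-1|<\de\}\,,\qquad K:=\{|r-1|\leq\de/2\}\,.
\]
Let $\eta(r)\in[0,1]$ be a smooth cutoff equal to $1$ for $r\leq1-\de/2$ and to $0$ for
$r\geq1$, extended by zero to $M$. The function
\[
w:=\eta\, z+(1-\eta)\,w_0
\]
is harmonic on $M\setminus K$. Both $ze^{-i\te}$ and $w_0e^{-i\te}$ equal $1$ on $\{r=1\}$,
and $\eta$ does not depend on $\te$. Hence, uniformly on $\overline S$,
\[
we^{-i\te}=1+O(\de)\,,\qquad \pd_\te(we^{-i\te})=O(\de)\,.
\]
We fix $\de$ so small that $w\neq0$ on $\overline S$ and that the phase
$\al:=\arg w=\te+\arg(we^{-i\te})$ satisfies $\pd_\te\al>0$ there. For each $(r,s)$, the map
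$\te\mapsto\al$ has degree one, so it is a diffeomorphism of $\RR/2\pi\ZZ$. Therefore
$x:=(r,s,\al)$ is a system of coordinates on $S$. The symbols $\nabla$, $\Div$ and $dx$ will
refer to the flat metric $dr^2+ds^2+d\al^2$ in these coordinates.

Choose a smooth function $f>0$ on $M$ with $f=|w|$ on $S$, and set $v:=w/f$. Then
\begin{equation}\label{v}
v=e^{i\al}\quad\text{on }S\,,\qquad v=z/f\quad\text{on }\{r\leq\tfrac12\}\,.
\end{equation}
The form
\[
Q_0(\vp):=\int_M|d(f\vp)|_{g_0}^2\,dV_{g_0}
=\int_M\big(f^2|d\vp|_{g_0}^2-(f\De_{g_0}f)\,\vp^2\big)\,dV_{g_0}
\]
is elliptic and nonnegative. Since $\De_{g_0}w$ is supported in $K$, there are real smooth
functions $a,b$ supported in $K$ such that
\begin{equation}\label{error}
Q_0(v,\vp)=-\int_M(f\De_{g_0}w)\,\vp\,dV_{g_0}=\int_S(a+ib)\,e^{i\al}\vp\,dx
\end{equation}
for all $\vp$. As $Q_0(v,\bar v)$ is real, the choice $\vp=\bar v$ gives
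\begin{equation}\label{flux}
\int_Sb\,dx=0\,.
\end{equation}

\subsubsection*{Step 2: Forms with $v$ in their kernel}

By~\eqref{flux}, $b=\Div Y$ for a real smooth vector field $Y=(Y_1,Y_2,Y_3)$ supported
in~$K$. Indeed, let $\beta(r)$ be the mean of $b$ over the torus of radius $r$, let $\xi$ be
the solution of $(\pd_s^2+\pd_\al^2)\xi=b-\beta$ with zero mean on each torus, and take
\[
Y:=\bigg(\int_{1-\de}^r\beta\,,\;\pd_s\xi\,,\;\pd_\al\xi\bigg)\,.
\]
We now define
\[
Q_1(\vp):=\int_S\big(A\nabla\vp\cdot\nabla\vp+c\,\vp^2\big)\,dx\,,\qquad
A:=\begin{pmatrix}0&0&Y_1\\0&0&Y_2\\Y_1&Y_2&Y_3\end{pmatrix},\quad c:=-a-Y_3\,.
\]
Since $A\nabla e^{i\al}=ie^{i\al}Y$, we have
\[
-\Div(A\nabla e^{i\al})+c\,e^{i\al}=(Y_3-i\Div Y+c)\,e^{i\al}=-(a+ib)\,e^{i\al}\,.
\]
Integrating by parts and comparing with~\eqref{error}, we get $Q_1(v,\cdot)=-Q_0(v,\cdot)$.

Next, let $\chi(r)\in[0,1]$ be a smooth cutoff that is compactly supported in $S$, equals
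$1$ on $K$, and is a nonincreasing function of $|r-1|$. Put
\[
Q_2(\vp):=\int_S\chi\,\big(|\nabla\vp|^2-\vp^2\big)\,dx\,.
\]
As $-\Div(\chi\nabla e^{i\al})=\chi e^{i\al}$, we have $Q_2(v,\cdot)=0$. Thus, for every
real~$t$, the form $Q:=Q_0+Q_1+tQ_2$ satisfies
\begin{equation}\label{kernel}
Q(v,\vp)=0\qquad\text{for all }\vp\,.
\end{equation}

\subsubsection*{Step 3: Positivity in codimension three}

Let $\cH$ be the space of real smooth functions on $M$ such that
\[
\int_S\chi\,\vp\,dx=\int_S\chi\,\vp\cos\al\,dx=\int_S\chi\,\vp\sin\al\,dx=0\,,
\]
and write $E(\vp):=\int_S\chi|\nabla\vp|^2\,dx$. The following Poincar\'e inequality is
proved in Section~\ref{S.gap}.

\begin{proposition}\label{P.gap}
Every $\vp\in\cH$ satisfies $\int_S\chi\,\vp^2\,dx\leq\frac14E(\vp)$.
\end{proposition}

Let $C>0$ bound both $|c|$ and the operator norm of $A$. Since $Q_2(1)<0$, we can fix
$t\geq2C$ so large that $Q(1)<0$. The coefficients $A$ and $c$ are supported where $\chi=1$.
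Hence the matrix $A+t\chi I$ is positive semidefinite, and $Q$ is elliptic. For the same
reason, Proposition~\ref{P.gap} gives $Q_1\geq-\frac54CE$ on $\cH$. It also gives
$Q_2\geq\frac34E$ there, so
\[
Q(\vp)\geq Q_0(\vp)+\frac C4E(\vp)\geq Q_0(\vp)+C\int_S\chi\,\vp^2\,dx
\qquad\text{for }\vp\in\cH\,.
\]
The right-hand side vanishes only if $f\vp$ is constant on $M$ and $\vp=0$ on $K$, that is,
only if $\vp=0$. We conclude that
\begin{equation}\label{positive}
Q(\vp)>0\qquad\text{for all }\vp\in\cH\setminus\{0\}\,.
\end{equation}

\subsubsection*{Step 4: The metric and the nodal set}

The next proposition, proved in Section~\ref{S.metric}, converts $Q$ into a Laplacian.

\begin{proposition}\label{P.metric}
Let $Q$ be an elliptic form on a closed connected manifold $M$ of dimension $n\geq3$, and
suppose that $Q$ takes a negative value. Then there are a smooth metric $g$ and a smooth
function $\psi>0$ on $M$ such that, for all $\vp$,
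\begin{equation}\label{conj}
Q(\psi\vp)=\int_M\big(|d\vp|_g^2-\vp^2\big)\,dV_g\,.
\end{equation}
\end{proposition}

Apply it to our form and set $u=u_1+iu_2:=v/\psi$. By~\eqref{kernel} and the polarization
of~\eqref{conj}, $\De_gu=-u$. By~\eqref{v},
\begin{equation}\label{u}
u=\frac z{f\psi}\qquad\text{on }\{r\leq\tfrac12\}\,.
\end{equation}
Hence $\ga$ is a connected component of $u^{-1}(0)$, and the functions $1,u_1,u_2$ are
linearly independent.

Let $\cE$ be the span of the real eigenfunctions of $-\De_g$ with eigenvalue at most~$1$.
By~\eqref{conj}, $Q\leq0$ on $\psi\cE$, so $\psi\cE\cap\cH=\{0\}$ by~\eqref{positive}. As $\cH$
is defined by three linear conditions, $\dim\cE\leq3$. Thus $1,u_1,u_2$ is a basis of $\cE$,
which means that
\[
\la_1=\la_2=1<\la_3\,.
\]

It remains to check stability. Fix a smooth cutoff $\zeta(r)$ equal to $1$ for $r\leq\frac14$
and to $0$ for $r\geq\frac12$. Given $\tilde u$ close to $u$ in $C^k$, define
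\[
\Psi(s,z):=\big(s,\;z+\zeta f\psi\,(\tilde u-u)\big)
\]
for $r\leq\frac12$, and let $\Psi$ be the identity elsewhere. This map is close to the identity
in $C^k$. It is therefore a diffeomorphism, its inverse $\Phi$ is close to the identity in $C^k$,
and $\Phi(\ga)\subset\{r<\frac14\}$. By~\eqref{u}, $\Psi(s,z)=(s,f\psi\tilde u)$ on
$\{r<\frac14\}$, so the zero set of $\tilde u$ in this open set is exactly $\Phi(\ga)$.
Theorem~\ref{T.main} is proved.

\begin{remark}\label{R.normal}
Suppose that an embedded circle $\ga$ is a structurally stable nodal component of a smooth
function $u:M\to\CC$. By Sard's theorem, $u$ has regular values $\ep$ arbitrarily close to~$0$.
The differential of $u$ trivializes the normal bundle of the nodal component $\Phi(\ga)$ of
$u-\ep$, so the normal bundle of $\ga$ is trivial too. Our definition of a knot thus excludes
only circles for which the theorem is false.
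\end{remark}

\section{Proof of Proposition~\ref{P.gap}}
\label{S.gap}

Let $\vp\in\cH$, and let $\vp_0(s,\al)$ be the mean of $\vp$ with respect to the measure
$\chi(r)\,dr$. Then
\begin{equation}\label{split}
\int_S\chi\,\vp^2\,dx=\int_S\chi\,\vp_0^2\,dx+\int_S\chi\,(\vp-\vp_0)^2\,dx\,.
\end{equation}
The flat torus $\RR/\pi\ZZ\times\RR/2\pi\ZZ$ has eigenfunctions $e^{i(2js+l\al)}$, $j,l\in\ZZ$,
with eigenvalues $4j^2+l^2$. Those with eigenvalue less than $4$ are $1$ and $e^{\pm i\al}$,
and $\vp_0$ is orthogonal to them because $\vp\in\cH$. By Parseval's identity and Jensen's
inequality,
\begin{equation}\label{tangential}
\int_S\chi\,\vp_0^2\,dx\leq\frac14\int_S\chi\,|\nabla\vp_0|^2\,dx
\leq\frac14\int_S\chi\,\big((\pd_s\vp)^2+(\pd_\al\vp)^2\big)\,dx\,.
\end{equation}

Now fix $(s,\al)$ and regard $\vp$ as a function of $r$. The Cauchy--Schwarz inequality and
the monotonicity of $\chi$ on either side of $r=1$ give
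\[
\chi(r)\,\big(\vp(r)-\vp(1)\big)^2\leq\de\,\bigg|\int_1^r\chi\,(\pd_r\vp)^2\bigg|\,.
\]
We integrate this over $(1-\de,1)$ and over $(1,1+\de)$, and then in $(s,\al)$. Since the mean
is the best constant approximation in $L^2(\chi\,dr)$, we obtain
\begin{equation}\label{radial}
\int_S\chi\,(\vp-\vp_0)^2\,dx\leq\int_S\chi\,(\vp-\vp|_{r=1})^2\,dx
\leq\de^2\int_S\chi\,(\pd_r\vp)^2\,dx\,.
\end{equation}
As $\de^2\leq\frac14$, the proposition follows from~\eqref{split}--\eqref{radial}.

\section{Proof of Proposition~\ref{P.metric}}
\label{S.metric}

We use the method of sub- and supersolutions in its standard form (see e.g.~\cite{KW}). Let
$(M,h)$ be a closed Riemannian manifold and $F\in C^\infty(M\times(0,\infty))$. If
$0<\psi_-\leq\psi_+$ are smooth and satisfy $-\De_h\psi_-\leq F(\cdot,\psi_-)$ and
$-\De_h\psi_+\geq F(\cdot,\psi_+)$, then the equation $-\De_h\psi=F(\cdot,\psi)$ has a smooth
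solution with $\psi_-\leq\psi\leq\psi_+$.

Let $h_0$ be the metric dual to $\sigma$, write $dV=\rho\,dV_{h_0}$, and set
$h:=\rho^{2/(n-2)}h_0$. Then $\sigma(d\vp,d\vp)\,dV=|d\vp|_h^2\,dV_h$, so
\[
Q(\vp)=\int_M\vp\,L\vp\,dV_h\,,\qquad L:=-\De_h+W\,,
\]
for some smooth function $W$. By hypothesis, the lowest eigenvalue $-\mu$ of $L$ is negative.
Let $\psi_0>0$ be a corresponding eigenfunction, and consider the equation
\begin{equation}\label{yamabe}
L\psi+\psi^p=0\,,\qquad p:=\frac{n+2}{n-2}>1\,.
\end{equation}
For small $\ep>0$, the function $\ep\psi_0$ is a subsolution, because
\[
L(\ep\psi_0)+(\ep\psi_0)^p=\ep\psi_0\big((\ep\psi_0)^{p-1}-\mu\big)\leq0\,.
\]
Every large constant is a supersolution. Hence~\eqref{yamabe} has a smooth solution $\psi>0$.
An integration by parts now gives
\[
Q(\psi\vp)=\int_M\big(\psi^2|d\vp|_h^2+(\psi L\psi)\,\vp^2\big)\,dV_h
=\int_M\big(\psi^2|d\vp|_h^2-\psi^{p+1}\vp^2\big)\,dV_h\,.
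\]
The metric $g:=\psi^{4/(n-2)}h$ satisfies $|d\vp|_g^2\,dV_g=\psi^2|d\vp|_h^2\,dV_h$ and
$dV_g=\psi^{p+1}\,dV_h$, so this identity is~\eqref{conj}.

\section{Higher dimensional analogs of the main theorem}
\label{S.higher}

The construction also proves the higher dimensional result of~\cite[Theorem 5.1]{EHP}, which
we state as follows.

\begin{theorem}\label{T.high}
Let $M$ be a closed connected manifold of dimension $n\geq3$, and let $\Si\subset M$ be a closed
connected submanifold of codimension $m\geq2$ with trivial normal bundle. There is a smooth
metric on $M$ with $\la_1=\dots=\la_m<\la_{m+1}$ such that, for any basis $u_1,\dots,u_m$ of the
first nontrivial eigenspace, $\Si$ is a connected component of
$u_1^{-1}(0)\cap\dots\cap u_m^{-1}(0)$ and $du_1,\dots,du_m$ are linearly independent
along~$\Si$.
\end{theorem}

We go through the four steps again. Now $s\in\Si$ and $z=r\te\in\RR^m$, with $\te\in\Sph^{m-1}$.
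In the tube we take $g_0=g_\Si+|dz|^2$, where $g_\Si$ is scaled so that its nonzero eigenvalues
are at least $2m$. We define the $\RR^m$-valued function $w$ as in Step~1, with boundary values
$\te$ for $w_0$ and with $\de^2\leq1/(2m)$. For each $(r,s)$, the map $\te\mapsto\om:=w/|w|$ is
$O(\de)$-close to the identity in $C^1$, so it is a diffeomorphism if $\de$ is small. Thus
$(r,s,\om)$ identifies $S$ with $P\times\Sph^{m-1}$, where $P:=(1-\de,1+\de)\times\Si$. The
symbols $\nabla$, $\Div$ and $dx$ refer to the product metric. With $f$, $v$ and $Q_0$ as before,
$v=\om$ on $S$ and
\[
Q_0(v,\vp)=\int_S(a\,\om+b)\,\vp\,dx\,,
\]
where the function $a$ and the $\RR^m$-valued function $b$ are supported in $K$, and
$b\cdot\om=0$.

Step~2 needs one more ingredient. The symmetry of the matrix $Q_0(v_i,v_j)$ shows that
$\int_Sb\cdot R\om\,dx=0$ for every skew-symmetric matrix $R$. In other words, the vector field
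$b_0(\om):=\int_Pb(\cdot,\om)$ on $\Sph^{m-1}$ is orthogonal to the Killing fields. These form the
kernel of the self-adjoint elliptic operator $X\mapsto\Div(\mathcal L_Xg_{\Sph^{m-1}})$. By the
Fredholm alternative, $b_0=\Div\tau$ for a smooth symmetric tensor $\tau$ on the sphere
(cf.~\cite{BE}).

Take a smooth function $\kappa(r)$ supported in $K$ with $\int_P\kappa=1$. For each $\om$, the
function $b-\kappa b_0$ has zero integral over $P$. We apply the formula of Step~2 to each of its
components, with $\Si$ in place of the torus. This gives a smooth section $Y$ of
$TP\otimes T\Sph^{m-1}$, supported in $K$, whose divergence in the variables of $P$ is
$b-\kappa b_0$. Set $A:=Y+Y^T+\kappa\tau$. The Hessian of $\om_j$ on the sphere is
$-\om_jg_{\Sph^{m-1}}$, so, componentwise,
\[
\Div(A\nabla\om)=(b-\kappa b_0)+\kappa\,\big(b_0-(\tr\tau)\,\om\big)=b-\kappa\,(\tr\tau)\,\om\,.
\]
Define $Q_1$ with this tensor $A$ and with $c:=-a-\kappa\tr\tau$, and put
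\[
Q_2(\vp):=\int_S\chi\,\big(|\nabla\vp|^2-(m-1)\,\vp^2\big)\,dx\,.
\]
Then~\eqref{kernel} holds for $Q:=Q_0+Q_1+tQ_2$.

In Step~3, the space $\cH$ is defined by orthogonality to $1,\om_1,\dots,\om_m$ with respect to
$\chi\,dx$. These functions span the eigenspaces of $\Si\times\Sph^{m-1}$ with eigenvalue less
than $2m$, so Section~\ref{S.gap} proves Proposition~\ref{P.gap} with the constant $1/(2m)$. Hence
$Q_2\geq\frac12E$ and $Q_1\geq-\frac54CE$ on $\cH$. For large $t$, the form $Q$ is then elliptic,
negative on the constant function~$1$, and positive on $\cH\setminus\{0\}$.

As in Step~4, Proposition~\ref{P.metric} gives a metric for which $\dim\cE\leq m+1$ and the $m$
components of $u:=v/\psi$ are eigenfunctions with eigenvalue~$1$. Since $u=z/(f\psi)$ near $\Si$,
the theorem holds for this basis. Any other basis differs from it by a constant invertible
matrix, which completes the proof.

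\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{ADLT}
A. Agrachev, N. Da Ponte, A. Lerario, M. Testa, Flexibility of Laplace--Beltrami
eigenfunctions under metric variation, arXiv:2611.03568.

\bibitem{BE}
M. Berger, D. Ebin, Some decompositions of the space of symmetric tensors on a Riemannian
manifold, J. Differential Geom. 3 (1969) 379--392.

\bibitem{CV}
C.A. Cadavid, J.D. V\'elez, First eigenfunctions and horizontal Heegaard splittings of
Brieskorn homology spheres, arXiv:2612.13559.

\bibitem{Ca}
E. Calabi, An intrinsic characterization of harmonic one-forms, in: Global Analysis (Papers in
Honor of K. Kodaira), Univ. Tokyo Press, Tokyo, 1969, pp.~101--117.

\bibitem{CGJP}
Y. Canzani, R. Gover, D. Jakobson, R. Ponge, Conformal invariants from nodal sets. I. Negative
eigenvalues and curvature prescription, arXiv:1208.3040.

\bibitem{CdV}
Y. Colin de Verdi\`ere, Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du
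Laplacien, Comment. Math. Helv. 61 (1986) 254--270.

\bibitem{DKN}
T. Daud\'e, N. Kamran, F. Nicoleau, On the hidden mechanism behind non-uniqueness for the
anisotropic Calder\'on problem with data on disjoint sets, arXiv:1701.09056.

\bibitem{EHP}
A. Enciso, D. Hartley, D. Peralta-Salas, Laplace operators with eigenfunctions whose nodal set
is a knot, arXiv:1505.06684.

\bibitem{EP}
A. Enciso, D. Peralta-Salas, Eigenfunctions with prescribed nodal sets, arXiv:1404.1039.

\bibitem{EPS}
A. Enciso, D. Peralta-Salas, S. Steinerberger, Prescribing the nodal set of the first
eigenfunction in each conformal class, arXiv:1503.05105.

\bibitem{KW}
J.L. Kazdan, F.W. Warner, Scalar curvature and conformal deformation of Riemannian structure,
J. Differential Geom. 10 (1975) 113--134.

\bibitem{Kr}
Y. Krauz, Constructing Riemannian metrics with prescribed nodal sets for Laplacian
eigenfunctions, arXiv:2501.06352.

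\bibitem{Li}
S. Lisi, Dividing sets as nodal sets of an eigenfunction of the Laplacian, Algebr. Geom. Topol.
11 (2011) 1435--1443.

\bibitem{Uh}
K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math. 98 (1976) 1059--1078.

\end{thebibliography}

\end{document}
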